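\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb,times}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Eb}{\mathbf{E}}
\newcommand{\Xb}{\mathbf{X}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Dal}{\boldsymbol{\Delta}_\infty(\alpha)}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\vae}{\varepsilon}
\newcommand{\Ind}[1]{\mathbf{1}_{\{#1\}}}

\begin{document}

\title[A short proof of asymptotic optimality in change-point detection]
{A Short Proof of Asymptotic Optimality in Bayesian Change-Point Detection Under a Global False Alarm Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In 2006 Tartakovsky showed that thresholding the average likelihood ratio asymptotically minimizes moments of the Bayesian detection delay among all procedures with a small probability of ever raising a false alarm. His proof uses a change of measure at a stopping time, $r$-quick convergence for dependent data, and renewal theory for i.i.d.\ data. We give one short, self-contained proof for both cases. Two inequalities at a fixed sample size determine the limit of the normalized delay in probability, and dominated convergence gives the moments. The hypotheses also become weaker: it suffices that the log-likelihood ratio obey the weak law of large numbers and rarely fall below a single line of positive slope.

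\

\emph{Keywords and Phrases:} Bayesian change-point detection, global false alarm probability, asymptotic optimality, weak law of large numbers, dominated convergence.
\end{abstract}

\maketitle

\section{Introduction}

In the simplest change-point model, independent observations $X_1,X_2,\dots$ have density $f_0$ before an unknown time $\la$ and density $f_1$ from that time on. This is called the i.i.d.\ case. The general model allows dependence. Given $\la=k$, the sample $\Xb^n=(X_1,\dots,X_n)$ has density
\begin{equation}\label{model}
p_k(\Xb^n)=\prod_{i\le n,\ i<k}f_0(X_i|\Xb^{i-1})\prod_{k\le i\le n}f_1(X_i|\Xb^{i-1}),
\end{equation}
where both conditional densities may depend on $i$, and $f_1$ may depend on $k$. We write $\Pb_k$ and $\Eb_k$ for the corresponding probability and expectation, with $k=\infty$ meaning no change. A detection procedure is a stopping time $\tau\le\infty$ of the filtration $\Fc_n=\sigma(\Xb^n)$.

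Formulations of the detection problem differ mainly in how they restrict false alarms. Lorden \cite{Lorden} constrained the mean time to a false alarm, and Lai \cite{Lai} carried that theory over to dependent data. Shiryaev \cite{Shiryaev} placed a prior on $\la$ and constrained the average probability of false alarm (PFA). Tartakovsky and Veeravalli \cite{TV} proved that his rule remains asymptotically optimal in the model \eqref{model}. A stricter requirement is to bound the \emph{global} PFA, $\sup_k\Pb_k(\tau<k)=\Pb_\infty(\tau<\infty)$, which defines the class
\[
\Dal=\{\tau:\Pb_\infty(\tau<\infty)\le\al\},\qquad 0<\al<1.
\]
This constraint was studied by Borovkov \cite{Borovkov} and, recently, by Saha and Ramdas \cite{SR} for unknown distributions.

Let $\pi_k=\Pb(\la=k)$, $k\ge1$, be a prior distribution, let $\Pb^\pi$ be the joint law of $\la$ and the observations, and put
\[
\D_m^\pi(\tau)=\Eb^\pi[(\tau-\la)^m\,|\,\tau\ge\la],\qquad m>0.
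\]
The main result of Tartakovsky \cite{T06} is that the procedure $\tau_A$ of Section~\ref{s:proc}, with $A=1/\al$, lies in $\Dal$ and satisfies
\begin{equation}\label{AO}
\inf_{\tau\in\Dal}\D_m^\pi(\tau)\sim\D_m^\pi(\tau_{1/\al})\sim\Bigl(\frac{|\log\al|}{q}\Bigr)^m\quad\text{as }\al\to0,
\end{equation}
where $q$ is the growth rate of the log-likelihood ratio (LLR) after the change. This is Theorem~4 of \cite{T06} for the general model and Theorem~2 for the i.i.d.\ case. Both are restated and proved in full below as Corollaries~\ref{cor1} and~\ref{cor2}.

In \cite{T06}, the lower bound follows \cite{Lai,TV}: one changes measure at the stopping time, controls the running maximum of the LLR, and truncates the prior. The upper bound is proved twice. The general case uses moments of the last exit time of the LLR for every slope below $q$. The i.i.d.\ case uses a renewal theorem from Gut \cite{Gut}, whose error terms must then be averaged over $k$. The closest later work we know is Tartakovsky \cite{T17}, on the average PFA constraint. It replaces last exit times by series of tail probabilities, but it retains the lower bound of \cite{TV}, a rate condition for every slope, and a separate argument for independent data.

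The proof in this paper rests on two observations. First, under the global constraint the event ``an alarm has been raised by time $n$'' is a test of level $\al$ with \emph{fixed} sample size. The lower bound therefore needs no stopped likelihood ratio and no maximum. Second, the weak law of large numbers already determines the constant $1/q$. To pass to moments one needs only an integrable majorant, which may be as crude as one likes. In the i.i.d.\ case the Cauchy--Schwarz and Markov inequalities supply it, so renewal theory is not needed.

The individual tools are not new. The procedure, Lemma~\ref{le1}, and the comparison \eqref{oneterm} are from \cite{T06}. Lemma~\ref{le2} is the Neyman--Pearson type inequality applied to sequential tests by Garivier and Kaufmann \cite[Section~3.2]{GK} and by Agrawal, Ram, and Ramdas \cite{ARR}, following Lai and Robbins \cite{LR}. Deducing moments from a limit theorem and uniform integrability is standard for first passage times \cite{Gut}, and Dayanik and Yamazaki \cite{DY} use it in change detection. The counting variable $N_p$ below is of the kind studied by Slivka and Severo \cite{SS}. Lemma~\ref{le3} is Chernoff's bound \cite{Chernoff} at exponent $1/2$, which Ibragimov and Khasminskii \cite{IK} use in the same spirit for moments of estimators. Our contribution is to show that these tools suffice for \eqref{AO}. None of the cited results is used without proof.

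\section{The Detection Procedure}\label{s:proc}

Define the LLR, the average likelihood ratio, and the stopping time by
\[
Z_n^k=\log\frac{p_k(\Xb^n)}{p_\infty(\Xb^n)},\qquad
G_n=\frac{\sum_{k\ge1}\pi_kp_k(\Xb^n)}{p_\infty(\Xb^n)},\qquad
\tau_A=\inf\{n\ge1:G_n\ge A\},
\]
where $A>1$ and $\inf\varnothing=\infty$. A ratio with zero denominator is read as $+\infty$. Keeping one term of the sum gives
\begin{equation}\label{oneterm}
G_n\ge\pi_ke^{Z_n^k}\quad\text{whenever }\pi_k>0.
\end{equation}

We treat $\la$ as random throughout and work with
\[
S_n=Z^\la_{\la+n-1},\qquad H=|\log\pi_\la|,\qquad N_p=\#\{n\ge1:S_n<pn\}\quad(p>0).
\]
Thus $S_n$ is the LLR of the first $n$ post-change observations, and $N_p$ counts the times at which it lies below the line of slope $p$. The variable $H$ is finite $\Pb^\pi$-a.s., and $\Eb^\pi H^m=\sum_k\pi_k|\log\pi_k|^m$.

\section{The Bound on the Global Probability of False Alarm}

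\begin{lemma}\label{le1}
$\Pb_\infty(\tau_A<\infty)\le1/A$. In particular, $\tau_{1/\al}\in\Dal$.
\end{lemma}

\begin{proof}
On the event $\{\tau_A=n\}\in\Fc_n$ we have $Ap_\infty(\Xb^n)\le\sum_k\pi_kp_k(\Xb^n)$. Integrating gives $A\,\Pb_\infty(\tau_A=n)\le\Pb^\pi(\tau_A=n)$. Sum over $n$.
\end{proof}

\section{Asymptotic Optimality}\label{s:AO}

\subsection{The lower bound for the detection delay}

\begin{lemma}\label{le2}
For all $\tau\in\Dal$, $n\ge1$, and real $c$,
\[
\Pb^\pi(\tau-\la<n)\le\al e^c+\Pb^\pi(S_n>c).
\]
\end{lemma}

\begin{proof}
Fix $k$ and put $j=k+n-1$. On the event $B=\{\tau\le j,\ Z_j^k\le c\}\in\Fc_j$ we have $p_k(\Xb^j)\le e^cp_\infty(\Xb^j)$, so $\Pb_k(B)\le e^c\,\Pb_\infty(B)\le\al e^c$. Hence $\Pb_k(\tau\le j)\le\al e^c+\Pb_k(Z_j^k>c)$. Average over $k$.
\end{proof}

\begin{theorem}\label{th1}
Let $0<q<\infty$, and suppose that $\Pb^\pi(S_n>bn)\to0$ as $n\to\infty$ for every $b>q$. Then, as $\al\to0$,
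\begin{equation}\label{lowprob}
\sup_{\tau\in\Dal}\Pb^\pi\bigl(\tau-\la<t|\log\al|\bigr)\to0\quad\text{for }0<t<1/q,
\end{equation}
and
\begin{equation}\label{lowmom}
\inf_{\tau\in\Dal}\D_m^\pi(\tau)\ge\Bigl(\frac{|\log\al|}{q}\Bigr)^m(1+o(1))\quad\text{for }m>0.
\end{equation}
\end{theorem}

\begin{proof}
Write $a=|\log\al|$ and choose $b\in(q,1/t)$. By Lemma~\ref{le2} with $n=\lceil ta\rceil$ and $c=bn$, the supremum in \eqref{lowprob} is at most $e^{b-(1-bt)a}+\Pb^\pi(S_n>bn)$, which tends to $0$. Since $\D_m^\pi(\tau)\ge(ta)^m\,\Pb^\pi(\tau-\la\ge ta)$ and $t<1/q$ is arbitrary, \eqref{lowmom} follows.
\end{proof}

\subsection{Weak and first-order asymptotic optimality}

The next theorem is our main result.

\begin{theorem}\label{th2}
Suppose that $S_n/n\to q$ in $\Pb^\pi$-probability, where $0<q<\infty$.

{\rm(i)} As $A\to\infty$, $(\tau_A-\la)^+/\log A\to1/q$ in $\Pb^\pi$-probability.

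{\rm(ii)} Let $m>0$. If $\Eb^\pi H^m<\infty$, and $\Eb^\pi N_p^m<\infty$ for at least one $p>0$, then
\begin{equation}\label{momA}
\D_m^\pi(\tau_A)\sim\Bigl(\frac{\log A}{q}\Bigr)^m\quad\text{as }A\to\infty,
\end{equation}
and \eqref{AO} holds.
\end{theorem}

\begin{proof}
Write $a=\log A$. If $1\le n\le\tau_A-\la$, then $G_{\la+n-1}<A$. So \eqref{oneterm} gives
\begin{equation}\label{key}
S_n<a+H\quad\text{for all }1\le n\le\tau_A-\la.
\end{equation}

(i) For $t>1/q$ and $n=\lceil ta\rceil$, \eqref{key} gives
\[
\Pb^\pi(\tau_A-\la\ge ta)\le\Pb^\pi\{(S_n-H)/a<1\}\to0,
\]
because $(S_n-H)/a\to qt>1$ in probability. For $0<t<1/q$, Lemma~\ref{le1} and \eqref{lowprob} with $\al=1/A$ give $\Pb^\pi(\tau_A-\la<ta)\to0$.

(ii) By \eqref{key}, each integer $n$ with $1\le n\le\tau_A-\la$ satisfies $pn<a+H$ or $S_n<pn$. Counting these integers, we get $(\tau_A-\la)^+\le(a+H)/p+N_p$. Thus, for all $a\ge1$,
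\[
\frac{(\tau_A-\la)^+}{a}\le\frac{1+H}{p}+N_p.
\]
The right side does not depend on $A$ and has a finite $m$th moment. By (i) and dominated convergence, $\Eb^\pi[(\tau_A-\la)^+/a]^m\to q^{-m}$. Also $\Pb^\pi(\tau_A\ge\la)\to1$ by (i), and \eqref{momA} follows. Together with Lemma~\ref{le1} and \eqref{lowmom}, this proves \eqref{AO}.
\end{proof}

It remains to check that the hypotheses of \cite{T06} imply those of Theorem~\ref{th2}.

\subsection{The non-i.i.d.\ case}

For $\vae>0$ let $T_{k,\vae}=\sup\{n\ge1:Z^k_{k+n-1}<(q-\vae)n\}$, with $\sup\varnothing=0$.

\begin{corollary}[Theorem 4 of \cite{T06}]\label{cor1}
Let $0<q<\infty$ and $r\ge1$. Suppose that $\sum_k\pi_k|\log\pi_k|^r<\infty$ and that, for every $\vae>0$,
\begin{gather}
\lim_{M\to\infty}\Pb_k\Bigl\{\max_{1\le n\le M}Z^k_{k+n-1}\ge(1+\vae)qM\Bigr\}=0\quad\text{for all }k\ge1,\label{right}\\
\sum_{k\ge1}\pi_k\Eb_kT_{k,\vae}^r<\infty.\label{left}
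\end{gather}
Then \eqref{momA} and \eqref{AO} hold for all $0<m\le r$.
\end{corollary}

\begin{proof}
Keep only the last term of the maximum in \eqref{right} and average over $k$. Bounded convergence gives $\Pb^\pi\{S_n\ge(1+\vae)qn\}\to0$. Condition \eqref{left} says that $\Eb^\pi T_{\la,\vae}^r<\infty$, so $\Pb^\pi\{S_n<(q-\vae)n\}\le\Pb^\pi(T_{\la,\vae}\ge n)\to0$. Hence $S_n/n\to q$ in probability. Finally, $N_{q/2}\le T_{\la,q/2}$, so Theorem~\ref{th2} applies with $p=q/2$.
\end{proof}

\subsection{The i.i.d.\ case}

\begin{lemma}\label{le3}
Suppose that $\Eb^\pi e^{-S_n/2}\le C\rho^n$ for all $n\ge1$, where $C<\infty$ and $0<\rho<1$. Then all moments of $N_p$ are finite for $p=|\log\rho|$.
\end{lemma}

\begin{proof}
Markov's inequality gives $\Pb^\pi(S_n<pn)\le e^{pn/2}C\rho^n=C\rho^{n/2}$. The $j$th index counted by $N_p$ is at least $j$, so $N_p^m\le\sum_nn^m\Ind{S_n<pn}$. Therefore $\Eb^\pi N_p^m\le C\sum_nn^m\rho^{n/2}<\infty$.
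\end{proof}

In the i.i.d.\ case, let $\mu$ be the dominating measure of $f_0$ and $f_1$, and let $I=\int f_1\log(f_1/f_0)\,d\mu$ be the Kullback--Leibler number.

\begin{corollary}[Theorem 2 of \cite{T06}]\label{cor2}
In the i.i.d.\ case, let $0<I<\infty$, $m>0$, and $\sum_k\pi_k|\log\pi_k|^m<\infty$. Then \eqref{momA} and \eqref{AO} hold with $q=I$.
\end{corollary}

\begin{proof}
Under $\Pb^\pi$, $S_n$ is a random walk whose steps have mean $I$, so $S_n/n\to I$ in probability. Moreover, $\Eb^\pi e^{-S_n/2}=\rho^n$ with $\rho=\int\sqrt{f_0f_1}\,d\mu$. Here $\rho>0$ because $S_1$ is finite. Also $\rho<1$ by the Cauchy--Schwarz inequality, because $I>0$ makes the two distributions distinct. Apply Lemma~\ref{le3} and Theorem~\ref{th2}.
\end{proof}

\begin{remark}\label{rem1}
Relation \eqref{lowprob} and Theorem~\ref{th2}(i) give, for $0<\vae<1$,
\[
\inf_{\tau\in\Dal}\Pb^\pi\bigl\{(\tau-\la)^+>\vae(\tau_{1/\al}-\la)^+\bigr\}\to1\quad\text{as }\al\to0.
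\]
The same holds under $\Pb_k=\Pb^\pi(\,\cdot\,|\la=k)$ whenever $\pi_k>0$. This is the weak optimality of \cite[Theorem~3]{T06}, with the weak law in place of the strong law.
\end{remark}

\begin{remark}\label{rem2}
For $r\ge1$ we have $N_p^r\le\sum_{j\le N_p}rj^{r-1}\le r\sum_nn^{r-1}\Ind{S_n<pn}$. Hence \eqref{left} may be replaced in Corollary~\ref{cor1} by the $r$-complete condition of \cite{T17},
\begin{equation}\label{complete}
\sum_{n\ge1}n^{r-1}\Pb^\pi\{S_n<(q-\vae)n\}<\infty\quad\text{for all }\vae>0,
\end{equation}
which also implies $\Pb^\pi\{S_n<(q-\vae)n\}\to0$. The sufficiency of such a condition is stated without proof in \cite{T06}.
\end{remark}

\section{Examples}

In both examples we fix $m>0$ and a prior with $\sum_k\pi_k|\log\pi_k|^m<\infty$.

\subsection{Detection of a change from a mixture model}

Take the model of \cite[Section~5.4]{T06}, where the case $m=1$ is treated by nonlinear renewal theory. The no-change density is $\beta\prod_ig_1(X_i)+(1-\beta)\prod_ig_2(X_i)$ with $0<\beta<1$, and the post-change observations are i.i.d.\ with density $f_1$. Assume that $g_1$ and $g_2$ are positive and that $I_j=\int f_1\log(f_1/g_j)\,d\mu\in(0,\infty)$ for $j=1,2$. Then
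\[
e^{-S_n}=w\prod_{i=\la}^{\la+n-1}\frac{g_1(X_i)}{f_1(X_i)}+(1-w)\prod_{i=\la}^{\la+n-1}\frac{g_2(X_i)}{f_1(X_i)},
\]
where $w\in(0,1)$ is the posterior weight of $g_1$ given the pre-change observations. The law of large numbers gives $S_n/n\to\min(I_1,I_2)$. Since $\sqrt{x+y}\le\sqrt x+\sqrt y$, we also have $\Eb^\pi e^{-S_n/2}\le\rho_1^n+\rho_2^n$, where $\rho_j=\int\sqrt{f_1g_j}\,d\mu<1$. By Lemma~\ref{le3} and Theorem~\ref{th2}, \eqref{AO} holds with $q=\min(I_1,I_2)$.

\subsection{Detection of a change that is slow to reach full strength}

This example shows that the hypotheses of Theorem~\ref{th2} are strictly weaker than those of Corollary~\ref{cor1} and Remark~\ref{rem2}. Let $U$ be a positive integer-valued variable with infinite mean. It has the same law under every $\Pb_k$, $k\le\infty$, and is revealed along with the first observation. Given $U$ and $\la$, the observations are independent and Gaussian with variance $1$. Their mean is $0$ before the change, $1$ for the first $U$ post-change observations, and $2$ afterwards.

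Given $U$, the LLR $S_n$ is Gaussian with mean $v_n/2$ and variance $v_n=n+3(n-U)^+$. Hence $S_n/n\to2$ in probability, and $\Eb^\pi e^{-S_n/2}=\Eb^\pi e^{-v_n/8}\le e^{-n/8}$. By Lemma~\ref{le3} and Theorem~\ref{th2}, \eqref{AO} holds with $q=2$. On the other hand,
\[
\Eb^\pi T_{\la,1}\ge\sum_n\Pb^\pi(S_n<n)\ge\frac12\sum_n\Pb^\pi(U\ge n)=\infty,
\]
so \eqref{left} and \eqref{complete} fail for every $r\ge1$.

\section{Concluding Remarks}

1. Beyond the definitions, the proof of \eqref{AO} uses only the Markov and Cauchy--Schwarz inequalities, dominated convergence, and, in the i.i.d.\ case, the weak law of large numbers. Every change of measure takes place at a deterministic time.

2. The slope $p$ in Theorem~\ref{th2} need not be close to $q$, and it does not appear in the conclusion. This is why a single argument covers both the i.i.d.\ and the general model, and why the i.i.d.\ case needs no moment of the LLR beyond the first.

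3. We have dealt only with first-order optimality. The overshoot corrections in \cite[Section~4.2.2]{T06} are separate results, based on nonlinear renewal theory, and are not reproved here.

\end{document}
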